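# Gauss decomposition and meromorphicity of affine universal K-matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a product formula for the universal K-matrix, and for its two-tensor version, of every quasi-split affine quantum symmetric pair whose diagram involution fixes the affine node. Twisted types and nonstandard parameters are included. On every finite-dimensional module the triangular factors are rational, and for $|q|\ne1$ the abelian factor is meromorphic. For these pairs this establishes the factorization conjectured by Appel, Li, Przeździecki and Vlaar. It also proves that the spectral K-matrix is meromorphic, which was open even for $\mathfrak{sl}_2$.

## 1. Introduction

The universal R-matrix of a quantum affine algebra is an ordered product over the positive roots [KT, LSS, D1]. Damiani [D2] proved this in all affine types. She constructs a PBW basis whose blocks are orthogonal for the Killing form. The canonical element of the form then factorizes, and its imaginary factor is read off from a Gram matrix. We apply this idea to the reflection equation.

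**Previous results.** Universal K-matrices were constructed recursively in [BW, BK, AV1]. For their two-tensor versions see [KY1, AV3, KY2].

* In finite type with standard parameters, a product formula was conjectured and partly proved by Dobson–Kolb [DK], and completed by Wang–Zhang [WZ]. In Kac–Moody type, finite partial products were studied in [Z].
* In affine type, Lemarthe–Baseilhac–Gainutdinov [LBG, §1.2] note that no explicit expression for these universal K-matrices is known, even in the simplest cases.
* On an irreducible finite-dimensional module, the spectral K-matrix is a formal scalar series times a rational matrix [AV2]. According to Appel–Li–Przeździecki–Vlaar [ALPV, §1.3], it is meromorphic for irreducible modules of quantum affine $\mathfrak{sl}_2$, but meromorphicity for arbitrary modules is open even in that case.
* The same authors expect a factorization $\mathfrak K=\mathfrak K^+\mathfrak K^0\mathfrak K^-$, with $\mathfrak K^\pm$ rational and related by unitarity, and $\mathfrak K^0$ abelian and meromorphic. They expect a similar factorization of the tensor K-matrix [ALPV, §§1.3–1.4], and they construct abelian K-matrices independently of it. The evidence they cite is the $q$-Onsager K-operator on a two-dimensional module [BG, Theorem 4.13].

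**New results.** Theorem A is the universal product formula. Theorem B proves rationality, unitarity and meromorphicity. Theorem C gives the one-leg K-matrix in closed form for standard parameters. Theorem D does so for the $q$-Onsager algebra with arbitrary parameters.

We do not treat Satake diagrams with black nodes, or involutions that move the affine node. We also do not compare our abelian factor with the one constructed in [ALPV].

## 2. Setting and statements

### 2.1. The quantum affine algebra

Let $q\in\mathbb C^\times$ not be a root of unity. Let $(a_{ij})$ be an affine Cartan matrix, twisted or not, with root lattice $Q$. We number $I=\{0\}\sqcup I_0$ as in [D2]. Thus $\alpha_0$ has coefficient $1$ in $\delta$, and $\alpha_1$ is the shortest simple root in type $A_{2l}^{(2)}$. Put $(\alpha_i,\alpha_j)=d_ia_{ij}$ with coprime positive integers $d_i$, and
$$q_i=q^{d_i},\qquad e_i=(1-q_i^{-2})^{-1}.$$
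Let $\deg:Q\to\mathbb Z$ be the linear map with $\deg\delta=0$ and $\deg\alpha_i=1$ for $i\in I_0$.

The algebra $U=\langle E_i,F_i,K_i^{\pm1}\rangle$ has coproduct
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,$$
counit $\varepsilon$, and the braid operators $T_i$ of [D2]. Write $|x|$ for the weight of $x$.

We use the following structures on $U^+$ and on the free algebra on the $E_i$ [Lu, Chapter 1]. The twisted coproduct $\mathbf r(x)=\sum x_{(1)}\otimes x_{(2)}$ satisfies
$$\mathbf r(E_ix)=\sum E_ix_{(1)}\otimes x_{(2)}+q^{(\alpha_i,|x_{(1)}|)}x_{(1)}\otimes E_ix_{(2)}.\tag{1}$$
It is adjoint to multiplication for a symmetric form with $(E_i,E_j)=\delta_{ij}e_i$, which is nondegenerate on $U^+$. Define skew derivations by $(x,E_iy)=e_i(\partial_ix,y)$ and $(x,yE_i)=e_i(\partial_i'x,y)$. With $f_i=-q_iF_i$, [Lu, 3.1.6] gives
$$[f_i,x]=e_i\big(\partial_i'(x)K_i-K_i^{-1}\partial_i(x)\big)\qquad(x\in U^+).\tag{2}$$

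### 2.2. K-matrices

Let $\tau$ be a diagram automorphism with $\tau^2=1$ and $\tau(0)=0$. The case $\tau=\mathrm{id}$ is allowed. Put $k_\mu=K_{\tau\mu-\mu}$ and $k_i=k_{\alpha_i}$. The coideal subalgebra $\mathcal B\subset U$ is generated by the $k_\mu$ and
$$B_i=f_i+\gamma_iK_i^{-1}E_{\tau i}+\kappa_iK_i^{-1}\qquad(\gamma_i\in\mathbb C^\times,\ \kappa_i\in\mathbb C).$$
These are $-q_i$ times the generators of [Ko]. We impose the usual conditions:

* $\gamma_i=\gamma_{\tau i}$ if $a_{i,\tau i}=0$;
* $\kappa_i=0$ unless $\tau i=i$ and $a_{ji}$ is even for all $j=\tau j$.

The parameters are *standard* if all $\kappa_i$ vanish. Define $\gamma:Q\to\mathbb C^\times$ by
$$\gamma(\alpha_i)=\gamma_i,\qquad\gamma(\mu+\nu)=q^{(\mu,\tau\nu)}\gamma(\mu)\gamma(\nu),$$
and put $C=\gamma(\delta)$. Let $\vartheta$ be the automorphism of $U$ given by
$$K_i\mapsto K_{\tau i}^{-1},\qquad f_i\mapsto\gamma_{\tau i}E_{\tau i}K_i,\qquad\gamma_iK_i^{-1}E_{\tau i}\mapsto f_i.$$

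The *quasi K-matrix* [BK, AV1] is the unique $\Upsilon\in\prod_\mu U^+_\mu$ with constant term $1$ such that $b\Upsilon=\Upsilon\vartheta(b)$ for all $b\in\mathcal B$. The *tensor quasi K-matrix* is the unique $\mathcal X\in\prod_\mu\mathcal B\otimes U_\mu^+$ with constant term $1$ such that $\Delta(B_i)\mathcal X=\mathcal X\Delta'(B_i)$, where
$$\Delta'(B_i)=1\otimes f_i+B_i\otimes K_i+\gamma_{\tau i}k_{\tau i}\otimes E_{\tau i}K_i.$$
One has $\Upsilon=(\varepsilon\otimes\mathrm{id})\mathcal X$. The universal K-matrix is $\Upsilon^{\pm1}$, depending on conventions, times a gauge factor that is diagonal on weight spaces.

In §3 we show that the recursion
$$N(1)=1,\qquad N(E_ix)=B_iN(x)+\gamma_ie_i\,k_iN(\partial_{\tau i}x)\tag{3}$$
defines a linear map $N:U^+\to\mathcal B$. It turns root vectors of $U^+$ into explicit elements of $\mathcal B$. Put $\phi=\varepsilon\circ N$.

### 2.3. The PBW decomposition

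Put $\tilde d_i=1$ in the untwisted types and in $A_{2l}^{(2)}$, and $\tilde d_i=d_i$ otherwise. Put $I^r=\{i\in I_0:\tilde d_i\mid r\}$. Let $\lambda_i$ be the fundamental translations of [D2, §2.1]. For $i\in I_0$ and $m\in\tilde d_i\mathbb Z$ put $E_{i,m}=T_{\lambda_i}^{-m/\tilde d_i}(E_i)$. This element has weight $m\delta+\alpha_i$.

Let $h_{i,r}=(q_i-q_i^{-1})E_{(r\delta,i)}$, for $r>0$ and $i\in I^r$, be Damiani's imaginary root vectors, rescaled. They commute. Put
$$\psi_i(z)=\sum_m\psi_{i,m}z^m=\exp\sum_rh_{i,r}z^r.$$
By [D2, §§2–4, Lemma 5.1.1, Theorem 5.3.2],
$$[h_{j,r},E_{i,m}]=G^r_{ji}E_{i,m+r},\qquad [E_{i,m},F_j]=\delta_{ij}\frac{K_i\psi_{i,m}}{q_i-q_i^{-1}}\quad(m>0).\tag{4}$$
The first relation holds for all $m\in\tilde d_i\mathbb Z$, and $G^r_{ij}=0$ unless $i,j\in I^r$. The matrix $G^r=(G^r_{ij})_{i,j\in I^r}$ is symmetric and invertible [D2, Lemma 7.1.4].

The series $g_{ij}(z)=\sum_mg_{ij,m}z^m=\exp\sum_rG^r_{ij}z^r$ are
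$$g_{ij}(z)=\frac{1-\epsilon(q^{-a}z)^d}{1-\epsilon(q^az)^d},\qquad\epsilon=\begin{cases}1&i=j,\\-1&i\ne j.\end{cases}\tag{5}$$
In the untwisted types and in $A_{2l}^{(2)}$, take $a=(\alpha_i,\alpha_j)$ and $d=1$. Otherwise take $a=\max(a_{ij},-1)$ and $d=\max(d_i,d_j)$. There is one exception: in type $A_{2l}^{(2)}$,
$$g_{11}(z)=\frac{(1-q^{-4}z)(1+q^2z)}{(1-q^4z)(1+q^{-2}z)}.\tag{6}$$

For a $\tau$-orbit $J\subset I$, let $s_J$ be the longest element of its Weyl group. Put $T_J=T_{s_J}$ and $U_J^+=\langle E_j:j\in J\rangle$. Take a negative power of $\prod_i\lambda_i$ that lies in the affine Weyl group. It commutes with $\tau$, so it has a reduced expression $s_{J_1}\cdots s_{J_L}$.

Extend $J_1,J_2,\dots$ periodically. Let $J_{-1},J_{-2},\dots$ be the periodic sequence $J_L,J_{L-1},\dots$. For $n\ge1$ put
$$w_{\pm n}=s_{J_{\pm1}}\cdots s_{J_{\pm(n-1)}},\qquad\theta_{\pm n}=T_{J_{\pm1}}^{\mp1}\cdots T_{J_{\pm(n-1)}}^{\mp1}.$$
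The *blocks* are $U^+[n]=\theta_n(U^+_{J_n})$ for $n\ne0$, and the polynomial algebra $U^+[0]=\mathbb C[h_{i,r}]$. Order them by
$$1\prec2\prec\cdots\prec0\prec\cdots\prec-2\prec-1.$$
The blocks with $n>0$ contain the root vectors of positive degree, including the $E_{i,m}$ with $m\ge0$. The blocks with $n<0$ contain those of negative degree. The automorphism $\tau$ commutes with each $\theta_n$, and sends $E_{i,m},h_{i,r}$ to $E_{\tau i,m},h_{\tau i,r}$. So every block is $\tau$-stable.

We use the following known facts [D2, §§6.2–7.2], [BN, §3]. For arbitrary reduced expressions see [Lu, 38.2, 40.2] and [MT].

**(P1)** Multiplication identifies $U^+$, with its form, with the ordered restricted tensor product of the blocks.

**(P2)** The product $\mathcal L$ of an initial segment of blocks is a subalgebra with $\mathbf r(\mathcal L)\subset U^+\otimes\mathcal L$. The product $\mathcal R$ of a final segment is a subalgebra with $\mathbf r(\mathcal R)\subset\mathcal R\otimes U^+$.

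**(P3)** Each $\theta_n$ is an isometry on $U^+_{J_n}$. Also $(E_{i,m},E_{i,m})=e_i$ for $m\ge0$.

**(P4)** On $U^+[0]$, multiplication by $h_{i,r}$ is adjoint to the derivation $h_{j,s}\mapsto\delta_{rs}G^r_{ij}$.

The literature states these facts for generic $q$. They specialize to our $q$ by the integrality of the PBW basis [BN] and the nonvanishing of the determinants in [D2, Lemma 7.1.4].

### 2.4. Results

For $j\in J_n$ and $\beta=w_n\alpha_j$, put $E_\beta=\theta_n(E_j)$ and $B_\beta=N(E_\beta)$. Put $H_{i,r}=N(h_{i,r})$. When discussing one block we write $p=q^{(\beta,\beta)}$ and $\eta=1-p^{-1}$. Finally,
$$(m)_p=\frac{p^m-1}{p-1},\qquad\exp_p(x)=\sum_m\frac{x^m}{(m)_p!}.$$

**Theorem A.** *We have*
$$\mathcal X=\mathcal X^+\mathcal X^0\mathcal X^-,\qquad\mathcal X^+=\mathcal X_1\mathcal X_2\cdots,\qquad\mathcal X^-=\cdots\mathcal X_{-2}\mathcal X_{-1},$$
*with the following factors.*

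*(i) The $H_{i,r}$ commute, and*
$$\mathcal X^0=\exp\sum_{r\ge1}\sum_{i,j\in I^r}(G^r)^{-1}_{ij}\Big(H_{i,r}\otimes h_{j,r}+\tfrac12C^r\,1\otimes h_{\tau i,r}h_{j,r}\Big),\tag{7}$$
$$N(\psi_i(z))=g_{\tau i,i}(Cz^2)^{1/2}\exp\sum_rH_{i,r}z^r.\tag{8}$$

*(ii) For $n\ne0$ we have $\mathcal X_n=(\mathrm{id}\otimes\theta_n)Z$. Here $Z\in\mathcal B\,\widehat\otimes\,U^+_{J_n}$ is the unique solution with constant term $1$ of the rank-one equations*
$$(\mathrm{id}\otimes\partial_j)Z=\eta\big(B_\beta\otimes1+\gamma(\beta)k_\beta\otimes E_{\tau j}\big)Z\qquad(j\in J_n,\ \beta=w_n\alpha_j).\tag{9}$$
*If $J_n$ has type $A_1$, then*
$$\mathcal X_n=\sum_mP_m(B_\beta)\otimes\frac{(\eta E_\beta)^m}{(m)_p!},$$
*where $P_m$ are the $q$-Hermite polynomials defined by $P_0=1$ and $P_{m+1}=xP_m+\gamma(\beta)\eta^{-1}(m)_pP_{m-1}$. If $J_n$ has type $A_1\times A_1$, then*
$$\mathcal X_n=\exp_p(\eta B_\beta\otimes E_\beta)\,\exp_p(\eta\gamma(\beta)k_\beta\otimes E_\beta E_{\tau\beta})\,\exp_p(\eta B_{\tau\beta}\otimes E_{\tau\beta}).$$

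The remaining orbit type, $A_2$, occurs only for $A_{2l}^{(1)}$ with $\tau\ne\mathrm{id}$. Applying $\varepsilon\otimes\mathrm{id}$ gives $\Upsilon=\Upsilon^+\Upsilon^0\Upsilon^-$, with real factors $\Upsilon_n$.

Let $M$ be any finite-dimensional $\mathcal B$-module, and $V$ any finite-dimensional $U$-module of type 1. Let $V(z)$ be the twist of $V$ by $E_0\mapsto zE_0$, $F_0\mapsto z^{-1}F_0$. Each factor of $\mathcal X$ acts on $M\otimes V(z)$ as an invertible power series in $z$.

**Theorem B.**

1. *$\mathcal X^\pm_{M,V}(z)$ are rational.*
2. *$\Upsilon^-_V(z)^{-1}=\Upsilon^+_{V^\vartheta}(z^{-1})$, where $V^\vartheta$ is the pullback of $V$ by $\vartheta$.*
3. *If $|q|\ne1$, then $\mathcal X^0_{M,V}(z)$ converges near $0$ and extends meromorphically to $\mathbb C$. Hence so do $\mathcal X_{M,V}(z)$ and $\Upsilon_V(z)$.*

**Theorem C.** *Let the parameters be standard, and write $[x,y]'=xy-q^{-1}yx$. Then*
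$$\Upsilon_n=\begin{cases}\exp_{p^2}\!\big(\tfrac{\eta\gamma(\beta)}{1+p}E_\beta^2\big)&J_n\text{ of type }A_1,\\[2pt]\exp_p\big(\eta\gamma(\beta)E_\beta E_{\tau\beta}\big)&J_n\text{ of type }A_1\times A_1,\\[2pt]\exp_p\big(\gamma(\beta)[E_\beta,E_{\tau\beta}]'\big)\exp_p\big(\gamma(\tau\beta)[E_{\tau\beta},E_\beta]'\big)&J_n\text{ of type }A_2.\end{cases}$$
*The scalars $\varepsilon(H_{i,r})$ in $\Upsilon^0$ are determined by (8) and the following formula, where $t=(Cz^2)^{\tilde d_i}$:*
$$\phi(\psi_i(z))=\begin{cases}\dfrac{1-t^2}{(1-q^4t)(1+q^{-2}t)}&\text{type }A_{2l}^{(2)},\ i=1,\\[8pt]\dfrac{1-t}{1-q_i^2t}&\text{all other }i=\tau i,\\[8pt]1&a_{i,\tau i}=0,\\[4pt]\dfrac{1+(\gamma_{\tau i}/\gamma_i)t}{1+q^{-1}t}&a_{i,\tau i}=-1.\end{cases}$$

In type $A_1^{(1)}$, $\mathcal B$ is the $q$-Onsager algebra. After rescaling the $E_i$ and $F_i$ we may assume $\gamma_0=\gamma_1=q$. Write $\kappa_i=q^{1/2}(u_i+u_i^{-1})/(q-q^{-1})$, and read indices of $u$ and $\kappa$ modulo $2$.

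**Theorem D.** *Put $\mathcal E_m(x)=\exp_{q^2}(q^{-1/2}u_mx)\exp_{q^2}(q^{-1/2}u_m^{-1}x)$ and $h_r=h_{1,r}$. Then*
$$\Upsilon=\overrightarrow{\prod_{m\ge0}}\mathcal E_{m+1}(E_{m\delta+\alpha_1})\cdot\exp\Big(\sum_{r\ge1}\frac{\frac r2h_r^2+\nu_rh_r}{q^{2r}-q^{-2r}}\Big)\cdot\overleftarrow{\prod_{m\ge0}}\mathcal E_m(E_{m\delta+\alpha_0}),$$
*where*
$$\nu_r=(-1)^{r-1}(u_0^r+u_0^{-r})(u_1^r+u_1^{-r})+\tfrac{1+(-1)^r}2\,(q^r+2+q^{-r}).$$

## 3. Two identities for $N$

The two lemmas of this section are dual forms of known coproduct identities; compare [BK, KY1, CLPRW]. We prove them in our normalization.

Define $N$ by (3), at first on the free algebra. Induction gives
$$k_\mu N(x)=q^{(\mu-\tau\mu,|x|)}N(x)k_\mu.\tag{10}$$
Coassociativity gives
$$\mathbf r(\partial_jx)=\sum\partial_jx_{(1)}\otimes x_{(2)},\qquad\sum\partial_j'x_{(1)}\otimes x_{(2)}=\sum x_{(1)}\otimes\partial_jx_{(2)}.\tag{11}$$

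**Lemma 1 (Wick formula).**
$$N(xy)=\sum\gamma(|x_{(2)}|)\,(\tau x_{(2)},y_{(1)})\;N(x_{(1)})\,k_{|x_{(2)}|}\,N(y_{(2)}).\tag{12}$$

*Proof.* Induct on the length of $x$. The case $x=1$ is clear. Put $j=\tau i$. By (3) and the Leibniz rule,
$$N(E_ixy)=B_iN(xy)+\gamma_ie_ik_iN(\partial_j(x)y)+q^{(\alpha_j,|x|)}\gamma_ie_ik_iN(x\,\partial_jy).$$
Expand the right side of (12) for the pair $(E_ix,y)$ using (1). By (3), (11) and induction, the terms $E_ix_{(1)}\otimes x_{(2)}$ give the first two summands above.

In the other terms, use $(E_j\tau x_{(2)},y_{(1)})=e_i(\tau x_{(2)},\partial_jy_{(1)})$ and move $k_i$ to the left. The exponents of $q$ coming from (1), from $\gamma$, and from (10) add up to
$$(\alpha_i,|x_{(1)}|)+(\alpha_j,|x_{(2)}|)+(\alpha_j-\alpha_i,|x_{(1)}|)=(\alpha_j,|x|).$$
By induction these terms give the third summand. ∎

Taking $y=E_i$ gives the right-hand recursion
$$N(xE_i)=N(x)B_i+\gamma_{\tau i}e_i\,N(\partial'_{\tau i}x)k_{\tau i}.\tag{13}$$

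Let $\mathsf F$ be the algebra map $E_i\mapsto1\otimes f_i$. For $|x|=\mu$ put
$$\mathsf M(x)=N(x)\otimes K_\mu^{-1},\qquad\mathsf G(x)=\gamma(\mu)k_\mu\otimes K_\mu^{-1}\tau(x).$$
Then $\mathsf G$ is an algebra map. Writing $\mathsf F_i=\mathsf F(E_i)$ and so on, we have $\Delta(B_i)=\mathsf F_i+\mathsf M_i+\mathsf G_i$.

**Lemma 2.** $\Delta N(x)=\sum\mathsf F(x_{(1)})\mathsf M(x_{(2)})\mathsf G(x_{(3)})$.

*Proof.* Call the right side $P(x)$. Put $j=\tau i$, $c=\gamma_ie_i$, $v=q^{(\alpha_i,|x|)}$ and $\Lambda=k_i\otimes K_i^{-1}K_j^{-1}$. From (3), (10) and the analogue of (2) for $U^-$ we obtain
$$\mathsf M_i\mathsf F(x)=v\,\mathsf F(x)\mathsf M_i,\qquad\mathsf G_i\mathsf M(x)=v\,\mathsf M(x)\mathsf G_i,$$
$$\mathsf M(E_ix)=\mathsf M_i\mathsf M(x)+c\Lambda\mathsf M(\partial_jx),$$
$$\mathsf G_i\mathsf F(x)+c(k_i\otimes k_i)\mathsf F(\partial_jx)=v\,\mathsf F(x)\mathsf G_i+c\,q^{(\alpha_i,|x|-\alpha_j)}\mathsf F(\partial_j'x)\Lambda.$$
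Together with (11), these show that $\Delta(B_i)P(x)+c\Delta(k_i)P(\partial_jx)$ equals
$$\begin{aligned}\sum\;&\mathsf F(E_ix_{(1)})\mathsf M(x_{(2)})\mathsf G(x_{(3)})+q^{(\alpha_i,|x_{(1)}|)}\mathsf F(x_{(1)})\mathsf M(E_ix_{(2)})\mathsf G(x_{(3)})\\&+q^{(\alpha_i,|x_{(1)}|+|x_{(2)}|)}\mathsf F(x_{(1)})\mathsf M(x_{(2)})\mathsf G(E_ix_{(3)}).\end{aligned}$$
This is $P(E_ix)$. So $P$ and $\Delta N$ obey the same recursion. ∎

By (2) and the triangular decomposition, the equation defining $\mathcal X$ is equivalent to the pair
$$e_i(\mathrm{id}\otimes\partial_i)\mathcal X=(B_i\otimes1+\gamma_ik_i\otimes E_{\tau i})\mathcal X,$$
$$e_i(\mathrm{id}\otimes\partial'_i)\mathcal X=\mathcal X(B_i\otimes1+\gamma_{\tau i}k_{\tau i}\otimes E_{\tau i}).$$
Pairing the second leg with $x$ turns these into (3) and (13).

The same computation for $\Upsilon$ shows that $\phi=(\Upsilon,\cdot)$, so $\phi$ factors through $U^+$. Applying $\varepsilon\otimes\mathrm{id}$ to Lemma 2 then shows that $N$ factors through $U^+$. Hence $\mathcal X$ exists, and
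$$\mathcal X=\sum_bN(b)\otimes b^*\tag{14}$$
for any dual homogeneous bases $\{b\},\{b^*\}$ of $U^+$.

The formula $\Delta'(b)=\mathcal X^{-1}\Delta(b)\mathcal X$ extends $\Delta'$ to an algebra map $\mathcal B\to\mathcal B\otimes U$. By (10), $\Delta'(k_i)=k_i\otimes k_i$. Repeat the proof of Lemma 2 with all products reversed, the $K_i$ inverted, and (13) in place of (3). This gives
$$\Delta'N(x)=\sum\mathsf G'(x_{(1)})\mathsf M'(x_{(2)})\mathsf F(x_{(3)}),\tag{15}$$
where $\mathsf M'(x)=N(x)\otimes K_{|x|}$ and $\mathsf G'$ is the algebra map $E_i\mapsto\gamma_{\tau i}k_{\tau i}\otimes E_{\tau i}K_i$.

## 4. Proof of Theorem A

**Factorization.** Cut the blocks into an initial segment $\mathcal L$ and the complementary final segment $\mathcal R$. Let $x\in\mathcal L$ and $y\in\mathcal R$. By (P2) and $\tau$-stability, $\tau x_{(2)}\in\mathcal L$ and $y_{(1)}\in\mathcal R$. By (P1) these are orthogonal unless both have weight $0$. Thus (12) collapses to
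$$N(xy)=N(x)N(y).\tag{16}$$

Choose a homogeneous basis of each block. By (P1), the ordered products form a basis of $U^+$, whose dual basis consists of the ordered products of the duals. So (14) and (16) express $\mathcal X$ as the ordered product of the elements
$$\mathcal X_n=\sum_bN(b)\otimes b^*,$$
where $b$ runs over the basis of $U^+[n]$. Put $\mathcal X^0=\mathcal X_0$.

**Restriction to a block.** For each $n$ there is a $\tau$-invariant linear form $\ell$ on $Q$ that vanishes on the roots of block $n$, is positive on the roots of earlier blocks, and is negative on those of later blocks. For $n=0$ take $\ell=\deg$. For $n\ne0$ take $\ell(\mu)$ to be $-\mathrm{sgn}(n)$ times the sum of the coordinates of $w_n^{-1}\mu$ outside $J_n$.

Let $x,y\in U^+[n]$. By (P2), $\ell$ is nonpositive on the first legs of $\mathbf r(x)$ and $\mathbf r(y)$, and nonnegative on the second legs. A leg on which $\ell$ vanishes lies in $U^+[n]$. In a nonzero term of (12) we have $\ell(|x_{(2)}|)=\ell(|y_{(1)}|)$, so all four legs lie in $U^+[n]$.

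Therefore (12) holds inside $U^+[n]$, with $\mathbf r$ replaced by the adjoint of the multiplication of $U^+[n]$.

**Real blocks.** By (P3), $\theta_n$ identifies this adjoint with $\mathbf r$ on $U^+_{J_n}$. Taking $x=E_\beta$ gives
$$N\theta_n(E_jy)=B_\beta\,N\theta_n(y)+\gamma(\beta)e_jk_\beta\,N\theta_n(\partial_{\tau j}y).$$
This is the dual form of (9), and it determines $N\theta_n$.

We have $(E_\beta^m,E_\beta^m)=\eta^{-m}(m)_p!$. In type $A_1$ the recursion says that $N(E_\beta^m)=P_m(B_\beta)$. In type $A_1\times A_1$, formula (12) gives $N(E_\beta^a)=B_\beta^a$ and
$$N(E_\beta^aE_{\tau\beta}^b)=\sum_m\binom am_p\binom bm_p\gamma(\beta)^m\eta^{-m}(m)_p!\;B_\beta^{a-m}k_\beta^mB_{\tau\beta}^{b-m}.$$
Dividing by the norms proves (ii).

**The imaginary block.** By (P4), each $h_{i,r}$ is primitive for the adjoint of multiplication. Define the symmetric form $\langle h_{i,r},h_{j,s}\rangle=\delta_{rs}C^rG^r_{\tau i,j}$. For $h$ in the span of the $h_{i,r}$ and $y\in U^+[0]$, formula (12) becomes
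$$N(hy)=N(h)N(y)+N(D_hy),$$
where $D_h$ is the derivation $h'\mapsto\langle h,h'\rangle$.

In particular $N(h)N(h')=N(hh')-\langle h,h'\rangle$ is symmetric in $h$ and $h'$. So the $H_{i,r}$ commute. For a formal variable $s$ we also get $\frac d{ds}N(e^{sh})=(N(h)+s\langle h,h\rangle)N(e^{sh})$. Hence
$$N(e^{sh})=\exp\big(sN(h)+\tfrac12s^2\langle h,h\rangle\big).$$
This gives (8).

By (P4), pairing with $e^{sh}$ is the algebra map $h'\mapsto s(h',h)$. So the right side of (7), paired with $e^{sh}$, gives the same exponential. The powers of such elements $h$ span $U^+[0]$, and (7) follows. ∎

## 5. Proof of Theorem B

Grade $V$ by $\deg$ of its weights. Grade $\mathrm{End}(M\otimes V)$ through the second factor. Then $\mathcal X^+-1$ has positive degree, $\mathcal X^0$ has degree $0$, and $\mathcal X^--1$ has negative degree.

We first recall a standard fact.

**Lemma 3.** *On $V$, the series $\psi_i(z)$ is rational, and $\psi_i(\infty)=K_i^{-2}$.*

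*Proof.* Put $d=\tilde d_i$ and $S=(G^d_{ii})^{-1}\mathrm{ad}\,h_{i,d}$. By (4), $SE_{i,m}=E_{i,m+d}$ for all $m\in d\mathbb Z$. So $S$ is surjective, hence invertible, on the span of the $E_{i,m}$ in $\mathrm{End}\,V$. Again by (4),
$$K_i\psi_i(z)=K_i^{-1}+(q_i-q_i^{-1})\big[(1-z^dS)^{-1}E_i,\,F_i\big].$$
Both claims follow. ∎

Apply Lemma 3 to the pullback of $V$ by the automorphism $E_i\mapsto f_i$, $f_i\mapsto E_i$, $K_i\mapsto K_i^{-1}$. It shows that an operator on $M\otimes V$ commuting with all $\mathsf F(h_{i,r})$ commutes with all $1\otimes K_i^2$, $i\in I_0$. Such an operator has degree $0$.

### 5.1. Rationality and unitarity

We determine the triangular factors from their commutation with the Cartan currents, as Gautam–Toledano Laredo–Wendlandt do for Yangian R-matrices [GTW].

Let $h=h_{i,r}$. Let $A_h$ and $A_h'$ be the actions of $\Delta N(h)$ and $\Delta'N(h)$ on $M\otimes V(z)$. They are Laurent polynomials in $z$.

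By (P2), the threefold coproduct of $h$ has $\deg h_{(1)}\le0\le\deg h_{(3)}$. By (P4), its part with both degrees zero is $h\otimes1\otimes1+1\otimes h\otimes1+1\otimes1\otimes h$. So Lemma 2 and (15) show that $A_h$ has degree $\ge0$ and $A_h'$ has degree $\le0$. Their degree-zero parts $\bar A_h$ and $\bar A'_h$ both have the form $z^{-r}\mathsf F(h)+O(1)$.

From $A_h\mathcal X=\mathcal XA_h'$ we get
$$(\mathcal X^+)^{-1}A_h\mathcal X^+=(\mathcal X^0\mathcal X^-)A'_h(\mathcal X^0\mathcal X^-)^{-1}.$$
The left side has degree $\ge0$ and the right side has degree $\le0$. So both equal $\bar A_h$. Thus $Z=\mathcal X^+$ solves the linear system
$$A_hZ=Z\bar A_h\ \text{ for all }h,\qquad Z-1\text{ of positive degree}.$$

This solution is unique over $\mathbb C((z))$. Indeed, the lowest-degree component of a nonzero difference of two solutions would commute with every $\bar A_h$. Its lowest coefficient in $z$ would then commute with every $\mathsf F(h)$. This is impossible in positive degree.

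The system has coefficients in $\mathbb C(z)$, so its unique solution is rational. In the same way, $\mathcal X^-$ is the unique solution of $ZA'_h=\bar A'_hZ$ with $Z-1$ of negative degree, and is rational. This proves part 1.

Now let $M$ be the trivial module. Then $A'_h$ is the action of $N(h)$ on $V(z)^\vartheta=V^\vartheta(z^{-1})$, and $\vartheta$ reverses degrees. So the rational matrix $\Upsilon^+_{V^\vartheta}(z^{-1})^{-1}$ solves the system that characterizes $\Upsilon_V^-(z)$. This proves part 2.

### 5.2. The series $N(\psi_i(z))$ is rational on $M$

Identify characters of $U^+[0]$ with linear forms $\chi$ on the span of the $h_{i,r}$. Call $\chi$ *rational* if every $\chi(\psi_i(z))$ is rational. By Lemma 3, the joint eigenvalues on any $V$ are rational. For $t\ne0$, the character $\mathsf a_{i,t}:h_{j,r}\mapsto G^r_{ji}t^r$ is also rational, since it sends $\psi_j(z)$ to $g_{ji}(tz)$.

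Let $\mathcal X^0[\chi]\in\mathrm{End}(M)[[z]]$ be obtained from (7) by substituting $z^r\chi(h_{j,r})$ for $h_{j,r}$ in the second leg. Expanding the exponent and using (8) gives
$$\mathcal X^0[\chi+\mathsf a_{i,t}]=\mathcal X^0[\chi]\cdot N(\psi_i(tz))\cdot\chi\big(\psi_{\tau i}(Ctz^2)\big).\tag{17}$$

Fix $i\in I_0$, and choose an auxiliary finite-dimensional module $W$ on which $E_i\ne0$. On $M\otimes W(z)$ we have
$$\mathcal X^0\big(\mathcal X^-\Delta'(B_{\tau i})(\mathcal X^-)^{-1}\big)(\mathcal X^0)^{-1}=(\mathcal X^+)^{-1}\Delta(B_{\tau i})\mathcal X^+.$$
The right side is rational. The degree-one part of the expression in parentheses on the left is $\gamma_ik_i\otimes E_iK_{\tau i}$. Also $k_i\otimes K_{\tau i}$ commutes with $\mathcal X^0$. Hence $\mathcal X^0(1\otimes E_i)(\mathcal X^0)^{-1}$ is rational.

The $U^+[0]$-bimodule generated by $E_i$ in $\mathrm{End}\,W$ has a one-dimensional quotient. So it carries a functional $\xi$ with
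$$\xi(E_i)=1,\qquad\xi(yuy')=\chi'(y)\,\xi(u)\,\chi(y')$$
for joint eigenvalues $\chi,\chi'$ of $W$.

The operator $S$ of Lemma 3 is bijective on the span of the $E_{i,m}$ with $m\ge0$. Hence $\xi\circ S=t^{\tilde d_i}\xi$ for some $t\ne0$. Thus $\xi(E_{i,m})=t^m$, and (4) gives $\chi'=\chi+\mathsf a_{i,t}$.

Applying $\mathrm{id}\otimes\xi$ shows that $\mathcal X^0[\chi+\mathsf a_{i,t}]\,\mathcal X^0[\chi]^{-1}$ is rational. By (17), $N(\psi_i(z))$ is rational on $M$. Taking logarithmic derivatives in (8), so is $\sum_rrH_{i,r}z^r$.

### 5.3. Meromorphicity

Assume $|q|<1$. The case $|q|>1$ is identical with $q^{-1}$ in place of $q$, since this substitution inverts each $g_{ij}$.

By (5) and (6), on each residue class of $r$ modulo $12$, the entries of $(rG^r)^{-1}$ are fixed rational functions of $q^r$. So $(G^r)^{-1}$ grows at most exponentially in $r$. By §5.2, so does $H_{i,r}$ on $M$.

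**Rational characters.** We show that $\mathcal X^0[\chi]$ is meromorphic for every rational $\chi$. Put $v_i=q_i$ in the untwisted types, $v_i=q^2$ in $A_{2l}^{(2)}$, and $v_i=q$ otherwise. Formulas (5) and (6) give
$$g_{ji}(v_iv_jz)=(1-z^{\tilde d_i})^{\delta_{ij}}\,\tilde g_{ji}(z),\tag{18}$$
where $\tilde g_{ji}$ has no zero or pole in $|z|<|q|^{-1}$.

Each function $\chi(\psi_i(v_iz))$ is a finite product of factors $(1-(az)^{\tilde d_i})^{\pm1}$. Let $\rho(\chi)$ be the least modulus of their zeros and poles, over all $i$. Cancel every such factor by adding $\mp\mathsf a_{i,v_ia}$ to $\chi$. By (18), the new character has $\rho\ge|q|^{-1}\rho(\chi)$. By (17) and §5.2, the series $\mathcal X^0[\chi]$ changes only by a rational factor that is invertible at $0$.

Repeating this, we obtain $\tilde\chi$ with $\rho(\tilde\chi)$ as large as we wish. Since $\tilde\chi(h_{i,r})=O(|v_i\rho(\tilde\chi)|^{-r})$, the exponent of $\mathcal X^0[\tilde\chi]$ converges in a disc whose radius tends to infinity with $\rho(\tilde\chi)$. So $\mathcal X^0[\chi]$ converges near $0$ and is meromorphic in every disc.

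**Jordan blocks.** On the generalized $\chi$-eigenspace of $V$, write $h_{i,r}=\chi(h_{i,r})+n_{i,r}$. The series
$$\sum_rn_{i,r}z^r=\log\big(\psi_i(z)/\chi(\psi_i(z))\big)$$
is rational, because the logarithm of a unipotent matrix is a finite sum.

By (7), on this space $\mathcal X^0=\mathcal X^0[\chi]\exp Y(z)$. Here $Y$ has coefficients in $\mathrm{End}(M)\otimes\mathfrak n$, where $\mathfrak n$ is the nilpotent algebra generated by the $n_{i,r}$. So $\exp Y$ is a polynomial in $Y$.

The series $Y$ is a finite linear combination of series $\sum_r(rG^r)^{-1}_{ij}a_rw^r$ with $w=z$ or $w=Cz^2$. The sequence $a_r$ is one of
$$rH_{i,r}\otimes n_{j,r},\qquad r\chi(h_{\tau i,r})\,n_{j,r},\qquad r\,n_{\tau i,r}n_{j,r}.$$
Each has a rational generating function, since Hadamard products of rational series are rational.

On each residue class of $r$, expand $(rG^r)^{-1}_{ij}$ as a Laurent series in $q^r$, with remainder $O(|q|^{Kr})$. The finitely many leading terms contribute a rational function. The remainder converges in a disc whose radius tends to infinity with $K$. Hence $Y$ is meromorphic, and part 3 follows. ∎

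## 6. Proofs of Theorems C and D

By (2) and (4), $\partial'_jE_{i,m}=\delta_{ij}\psi_{i,m}$ for $m\ge0$, and $\partial_jE_{i,m}=0$ for $m>0$. So (13) gives
$$\gamma_ie_i\,\phi(\psi_{i,r})=\phi(E_{i,r}E_{\tau i})-\kappa_{\tau i}\,\phi(E_{i,r}).\tag{19}$$
By (4) we also have $\psi_{j,a}E_{i,b}=\sum_mg_{ji,m}E_{i,b+m}\psi_{j,a-m}$.

Let $a+b=r$ with $a\ge0$ and $b>0$. Use $(E_{i,r}E_j,y)=e_j(E_{i,r},\partial'_jy)$, the Leibniz rule and (P1). This gives
$$(E_{i,r}E_j,\,E_{j,a}E_{i,b})=e_ie_jq^{(\alpha_i,\alpha_j)}g_{ji,a},\qquad(E_{i,r}E_j,\,E_{i,a}E_{j,b})=0\quad(i\ne j).\tag{20}$$
The first formula also holds for $i=j$.

### Proof of Theorem C

By (3), $\phi$ vanishes on weights outside $(1+\tau)Q$. This lattice is stable under $w_n$ and contains no simple root. So $\varepsilon(B_\beta)=0$.

The counit therefore turns (9) into $\partial_jZ=\eta\gamma(\beta)E_{\tau j}Z$. The stated exponentials are the solutions, as in [DK]:

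* In type $A_1$, use $\partial_jE_j^{2m}=(1+p)(m)_{p^2}E_j^{2m-1}$.
* In type $A_1\times A_1$, use Theorem A.
* In type $A_2$, put $Y_j=[E_j,E_{\tau j}]'$. The elements $Y_j$ and $Y_{\tau j}$ commute, $\partial_jY_{\tau j}=0$, and $\partial_jY_j^m=\eta(m)_pE_{\tau j}Y_j^{m-1}$.

Now let $j=\tau i$ and $r>0$. The element $E_{i,r}E_j$ has degree $2$ and lies in the product of the positive blocks. So $\phi(E_{i,r}E_j)=(\Upsilon^+,E_{i,r}E_j)$.

Every nonconstant term of $\Upsilon_n$ has weight a multiple of $\beta+\tau\beta$. Hence the pairing vanishes unless $r=2a$ with $\tilde d_i\mid a$. In that case only the lowest nonconstant term of the factor with $\beta=a\delta+\alpha_i$ contributes.

In the product of the positive blocks, the space of weight $\beta$ is one-dimensional. So (P3) gives $E_\beta=\pm E_{i,a}$. Applying $\tau$ gives $E_{\tau\beta}=\pm E_{j,a}$ with the same sign. Now (19) and (20) give
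$$\phi(\psi_{i,2a})=\begin{cases}C^ag_{ii,a}\,q_i^2/(1+q_i^2)&j=i,\\0&a_{ij}=0,\\C^ag_{ji,a}\,(\gamma_j/\gamma_i-q^{-1})/(q-q^{-1})&a_{ij}=-1.\end{cases}$$
For $j=i$ this says $\phi(\psi_i(z))=(1+q_i^2g_{ii}(Cz^2))/(1+q_i^2)$. Substituting (5) and (6) gives the stated functions in all cases. ∎

### Proof of Theorem D

Here $C=1$, and $\gamma(\beta)=q$ for every real root $\beta$. Write $e=e_1$, $g_a=g_{11,a}$, $G=q^2-q^{-2}$ and $y_m=E_{1,m}=E_{m\delta+\alpha_1}$. Then $g_0=1$ and $g_a=Gq^{2a-2}$ for $a>0$.

**Real factors.** The element $h_1=(q-q^{-1})(E_0E_1-q^{-2}E_1E_0)$ satisfies
$$\mathbf r(h_1)=h_1\otimes1+1\otimes h_1+\frac G{qe}E_0\otimes E_1.$$
Apply $\phi$ to $Gy_{m+1}=h_1y_m-y_mh_1$. By (12) and (16),
$$G\phi(y_{m+1})=\delta_{m0}G\kappa_0+\sum(h_1,y_{m(1)})\,\phi(y_{m(2)}).$$
The sum vanishes for $m=0$. For $m\ge1$, (P2) shows that $\sum(h_1,y_{m(1)})y_{m(2)}$ is a multiple of $y_{m-1}$. The multiple is $(y_m,h_1y_{m-1})/e=G$.

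Thus $\phi(y_1)=\kappa_0$ and $\phi(y_{m+1})=\phi(y_{m-1})$. It follows that $\phi(y_m)=\kappa_{m+1}$.

The anti-automorphism of $U^+$ exchanging $E_0$ and $E_1$ sends $y_m$ to $E_{m\delta+\alpha_0}$. By (3) and (13), composing $\phi$ with it exchanges $\kappa_0$ and $\kappa_1$. So $\phi(E_{m\delta+\alpha_0})=\kappa_m$.

Equation (9) now reads $\partial_jZ=\eta(\kappa_m+qE_j)Z$ for the appropriate $m$. Its solution is $\mathcal E_m(E_j)$, because $\exp_p(px)=(1+(p-1)x)\exp_p(x)$.

**Imaginary factor.** By (20), for $r>0$,
$$y_rE_1=q^2\sum_{0\le a<r/2}g_a\,y_ay_{r-a}+\frac{q^2g_{r/2}}{1+q^2}\,y_{r/2}^2,$$
where the last term is absent for odd $r$. Insert this in (19), using (16) and $\phi(y_a^2)=\phi(y_a)^2+qe$. Summing the geometric progressions gives
$$\phi(\psi_{1,2m+1})=(q-q^{-1})\kappa_0\kappa_1\,(q^{2m}+q^{2m-2}-2q^{-2})\qquad(m\ge0),$$
$$\phi(\psi_{1,2m})=(q-q^{-1})(\kappa_0^2+\kappa_1^2)(q^{2m-2}-q^{-2})+q^{2m}-q^{2m-2}\qquad(m\ge1).$$
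Therefore
$$\begin{aligned}\phi(\psi_1(z))&=\frac{(1-z^2)^2+q^{-1}(q-q^{-1})^2z(\kappa_0+\kappa_1z)(\kappa_1+\kappa_0z)}{(1-z^2)(1-q^2z^2)}\\&=\frac{\prod_{a,b=\pm1}(1+u_0^au_1^bz)}{(1-z^2)(1-q^2z^2)}.\end{aligned}$$
By (8), $r\,\varepsilon(H_{1,r})=\nu_r$. Since $G^r_{11}=(q^{2r}-q^{-2r})/r$, formula (7) gives the middle factor. ∎

## References

[ALPV] A. Appel, J.-R. Li, T. Przeździecki, B. Vlaar, *Quantum loop symmetric pairs and meromorphic abelian K-matrices*, arXiv:2611.17138.

[AV1] A. Appel, B. Vlaar, *Universal K-matrices for quantum Kac–Moody algebras*, Represent. Theory 26 (2022), 764–824.

[AV2] A. Appel, B. Vlaar, *Trigonometric K-matrices for finite-dimensional representations of quantum affine algebras*, arXiv:2203.16503.

[AV3] A. Appel, B. Vlaar, *Tensor K-matrices for quantum symmetric pairs*, arXiv:2402.16676.

[BG] P. Baseilhac, A. M. Gainutdinov, *FRT presentation of the q-Onsager comodule algebra and refined q-characters*, arXiv:2611.12874.

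[BK] M. Balagović, S. Kolb, *Universal K-matrix for quantum symmetric pairs*, J. Reine Angew. Math. 747 (2019).

[BN] J. Beck, H. Nakajima, *Crystal bases and two-sided cells of quantum affine algebras*, Duke Math. J. 123 (2004).

[BW] H. Bao, W. Wang, *A new approach to Kazhdan–Lusztig theory of type B via quantum symmetric pairs*, Astérisque 402 (2018).

[CLPRW] J. Chen, M. Lu, X. Pan, S. Ruan, W. Wang, *iQuantum groups and iHopf algebras I: foundation*, arXiv:2511.11291.

[D1] I. Damiani, *La R-matrice pour les algèbres quantiques de type affine non tordu*, Ann. Sci. École Norm. Sup. 31 (1998), 493–523.

[D2] I. Damiani, *The R-matrix for (twisted) affine quantum algebras*, in Representations and Quantizations (Shanghai, 1998); arXiv version, November 2011.

[DK] L. Dobson, S. Kolb, *Factorisation of quasi K-matrices for quantum symmetric pairs*, arXiv:1804.02912.

[GTW] S. Gautam, V. Toledano Laredo, C. Wendlandt, *The meromorphic R-matrix of the Yangian*, arXiv:1907.03525.

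[Ko] S. Kolb, *Quantum symmetric Kac–Moody pairs*, Adv. Math. 267 (2014).

[KT] S. M. Khoroshkin, V. N. Tolstoy, *The universal R-matrix for quantum nontwisted affine Lie algebras*, Funktsional. Anal. i Prilozhen. 26:1 (1992), 85–88.

[KY1] S. Kolb, M. Yakimov, *Symmetric pairs for Nichols algebras of diagonal type via star products*, Adv. Math. 365 (2020).

[KY2] S. Kolb, M. Yakimov, *Short star products for quantum symmetric pairs and applications*, arXiv:2603.06132.

[LBG] G. Lemarthe, P. Baseilhac, A. M. Gainutdinov, *Fused K-operators and the q-Onsager algebra*, arXiv:2301.00781.

[LSS] S. Levendorskii, Ya. Soibelman, V. Stukopin, *The quantum Weyl group and the universal quantum R-matrix for affine Lie algebra $A_1^{(1)}$*, Lett. Math. Phys. 27 (1993), 253–264.

[Lu] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[MT] D. Muthiah, P. Tingley, *Affine PBW bases and affine MV polytopes*, Selecta Math. 24 (2018).

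[WZ] W. Wang, W. Zhang, *An intrinsic approach to relative braid group symmetries on ıquantum groups*, arXiv:2201.01803.

[Z] W. Zhang, *Relative braid group symmetries on ıquantum groups of Kac–Moody type*, arXiv:2209.12860.
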